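# A short proof of Yuditskii's theorem on the Direct Cauchy Theorem in Widom domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Widom domains with real boundary, Yuditskii proved that the Direct Cauchy Theorem is strictly weaker than homogeneity of the boundary, and strictly stronger than absolute continuity of all reflectionless measures. We give a short proof using only classical function theory. One separating example rests on a recursion for maxima on circles, and the other on one explicit superharmonic function. We also prove the two implications, which the original paper quotes.

## 1. The theorem

Let $E=[b_0,a_0]\setminus\bigcup_{j\ge1}(a_j,b_j)$ be a non-polar compact set without isolated points. Let $G$ be the Green function of $\Omega=\overline{\mathbb C}\setminus E$ with pole at $\infty$. The domain $\Omega$ is a *Widom domain* if it is regular for the Dirichlet problem and
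$$\sum_{j\ge1}\max_{[a_j,b_j]}G<\infty$$
(see [H, Ch. V] for equivalent definitions).

A holomorphic function $F$ belongs to the *Smirnov class* $N^+(\Omega)$ if its lift to the universal cover belongs to $N^+(\mathbb D)$. Put $F_\pm(x)=F(x\pm i0)$. The space $E^1_0(\Omega)$ consists of all $F\in N^+(\Omega)$ with $F(\infty)=0$ and $F_\pm\in L^1(E,dx)$. The *Direct Cauchy Theorem* (DCT) holds if every $F\in E_0^1(\Omega)$ satisfies
$$\int_E(F_+-F_-)\,dx=2\pi iA,\qquad\text{where } F(z)=-A/z+O(z^{-2})\text{ at }\infty. \tag{1}$$

The *reflectionless functions* of $E$ are
$$R(z)=\frac{-1}{\sqrt{(z-a_0)(z-b_0)}}\prod_{j\ge1}\frac{z-x_j}{\sqrt{(z-a_j)(z-b_j)}}=\int_E\frac{d\sigma(x)}{x-z},\qquad x_j\in[a_j,b_j]. \tag{2}$$
Here $\sigma$ is a probability measure. Both $R$ and $-1/R$ are Herglotz functions with purely imaginary boundary values a.e. on $E$.

Consider three classes of Widom domains.

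- $W_{\rm hom}$: the set $E$ is *homogeneous*. That is, for some $\eta>0$ we have $|E\cap(x-\delta,x+\delta)|\ge\eta\delta$ for all $x\in E$ and $0<\delta<1$.
- $W_{\rm DCT}$: DCT holds.
- $W_{\rm ac}$: for every $R$ in (2), the measures of $R$ and $-1/R$ are absolutely continuous on $E$.

The set $E$ is *weakly homogeneous* if $\limsup_{\delta\to0}\delta^{-1}|E\cap(x-\delta,x+\delta)|>0$ for every $x\in E$.

**Theorem** (Yuditskii [Y]). *We have*
$$W_{\rm hom}\subsetneq W_{\rm DCT}\subsetneq W_{\rm ac}.$$
*Moreover, DCT can fail in a Widom domain with weakly homogeneous boundary.*

### Previous proofs

The first inclusion is due to Sodin and Yuditskii [SY] and rests on estimates of Jones and Marshall [JM]. It is closely related to Zinsmeister's $H^1$ theorem [Z]. The second inclusion is due to Peherstorfer and Yuditskii [PY].

Strictness is the contribution of [Y].

- For the first example, [Y] relates DCT to an $L^1$ extremal problem and finds the form of an extremal function from reproducing kernels of character-automorphic Hardy spaces. This leads to a problem about entire functions, which is solved using Koosis's criterion, a Phragmén–Lindelöf theorem and an estimate of Benedicks.
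- The second example is built from the trace of a $J$-inner matrix function. Its analysis uses the Martin function, Koosis's criterion and asymptotics of the bands.

The failure of DCT was studied further in [VY, DY, DELL]. Both [VY] and the recent [DELL] refer to [Y] for the two examples.

### What is new

The statement is Yuditskii's, and the contribution here is the proof. Sections 3 and 4 prove strictness without any of the machinery just listed. Sections 5 and 6 prove the inclusions without quoting [SY], [JM], [Z] or [PY]. These four sections are independent of one another.

We use the maximum principle, Harnack's inequality, the Riesz decomposition, the $L^2$ maximal theorem, and basic facts on Herglotz functions and $N^+(\mathbb D)$. We also use Smirnov's theorem $N^+\cap L^1=H^1$, which gives the following by conformal mapping [D, Theorem 2.11 and Ch. 10].

**(C)** *Let $U$ be a half-disc, or an annulus with finitely many disjoint closed segments removed. If $F\in N^+(U)$ has integrable boundary values, then $\oint_{\partial U}F\,dz=0$, where each slit is traversed on both sides.*

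## 2. The Smirnov class

**Lemma.** *Fix $z_0\in\Omega$. A holomorphic function $F$ belongs to $N^+(\Omega)$ if and only if there are superharmonic functions $s_k\ge0$ in $\Omega$ such that $s_k(z_0)\to0$ and each $|F|e^{-s_k}$ is bounded. The $s_k$ can be chosen harmonic, and then they tend to $0$ locally uniformly.*

*Proof.* Let $f$ be the lift of $F$ under a covering map sending $0$ to $z_0$. If $f\in N^+(\mathbb D)$, the Poisson integral of $\log^+(|f|/k)$ majorizes $\log(|f|/k)$. It is invariant under the covering group, so it descends to a harmonic function $s_k$ on $\Omega$. By dominated convergence, $s_k\to0$ locally uniformly.

Conversely, suppose $\log|F|\le C_k+s_k$ with $C_k\ge0$. Then the mean of $(\log^+|f|-C_k)^+$ over any circle $|\zeta|=r$ is at most $s_k(z_0)$. So the functions $\log^+|f(re^{it})|$ are uniformly integrable, which characterizes $N^+(\mathbb D)$. ∎

The proof works in any hyperbolic domain. In particular, the restriction of a Smirnov function to a subdomain is a Smirnov function.

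## 3. DCT without homogeneity

**Proposition 1.** *Let $0<r_{n+1}\le r_n/4$ and $I_n=[2r_n,3r_n]$. If $E=\{0\}\cup\bigcup_{n\ge1}I_n$, then $\Omega$ is a Widom domain with DCT.*

For $r_n=4^{-n^2}$ this set is not homogeneous, because $|E\cap(-r_n,r_n)|\le3r_{n+1}=o(r_n)$.

*Proof.* **A recursion.** Let $v\ge0$ be bounded, continuous and subharmonic in $\Omega\cap\{|z|<2r_1\}$. Suppose its nontangential boundary values on both sides of the slits are at most $\varphi$ a.e. Put
$$m_n=\max_{|z|=r_n}v,\qquad \delta_n=\Big(\frac1{r_n}\int_{I_n}\varphi^3\,dx\Big)^{1/3}.$$
We claim that there are absolute constants $q<1$ and $C$ such that
$$m_n\le q\max(m_{n-1},m_{n+1})+C(\delta_n+\delta_{n+1}),\qquad n\ge2. \tag{3}$$

Let $|z|=r_n$. Then $v(z)$ is at most the integral of the boundary values of $v$ against the harmonic measure of
$$\{r_{n+1}<|\zeta|<r_{n-1}\}\setminus(I_n\cup I_{n+1}).$$

To exit through one of the two circles, a Brownian path from $z$ must leave the annulus $r_n/4<|\zeta|<4r_n$ without meeting $I_n$. This has probability at most some $q<1$, which by scaling does not depend on $n$.

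On the slit $I_j$, $j=n,n+1$, the harmonic measure is at most that of $\overline{\mathbb C}\setminus I_j$. Since $|z|/r_j\notin(1,4)$, Harnack's inequality bounds the latter by an absolute constant times the arcsine distribution of $I_j$. The arcsine density lies in $L^{3/2}$, so by Hölder's inequality $I_j$ contributes at most $C\delta_j$. This proves (3).

**The Widom condition.** Take $v=G$ and $\varphi=0$. The maximum principle, for which the single boundary point $0$ is negligible, gives $G\le m_n$ for $|z|\le r_n$. So $m_n$ is nonincreasing, and (3) becomes $m_n\le qm_{n-1}$. Hence $0$ is a regular point, and the maxima of $G$ over the gaps are $O(q^n)$.

**DCT.** Let $F\in E^1_0(\Omega)$, and take harmonic $s_k$ from the Lemma. Apply (3) with
$$v=\big(|zF|e^{-s_k}\big)^{1/3},\qquad \varphi^3=x\,(|F_+|+|F_-|).$$
The numbers $\delta_n$ do not depend on $k$, and $\delta_n\to0$ because $F_\pm\in L^1(E)$. Since $\sup_n m_n$ is finite, (3) gives
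$$\sup_n m_n\le\max\Big(m_1,\ \frac{2C\sup_n\delta_n}{1-q}\Big).$$

Let $k\to\infty$. We find that the maxima $m_n$ of $|zF|^{1/3}$ itself are bounded and satisfy (3). Thus $\limsup m_n\le q\limsup m_n<\infty$, so $m_n\to0$. By (C), applied in $\Omega\cap\{r_n<|z|<4r_1\}$,
$$\Big|\sum_{j\le n}\int_{I_j}(F_+-F_-)\,dx-2\pi iA\Big|=\Big|\oint_{|z|=r_n}F\,dz\Big|\le2\pi m_n^3\to0 .$$
This is (1). ∎

## 4. Absolute continuity without DCT

Three ideas here come from [Y]: the shape of the set, the test function, and the passage from an integral of $G$ to the Widom sum. The simplification is to prescribe the intervals directly and to obtain both the Widom condition and the Smirnov property from one barrier.

For odd $n\in\mathbb Z$ let $I_n=[n-e^{-\sqrt{|n|}},\,n+e^{-\sqrt{|n|}}]$. Put
$$K=(-\infty,-1]\cup\bigcup_{n\text{ odd}}I_n,\qquad E=\{0\}\cup\{1/t:t\in K\}.$$
The map $z=1/w$ takes $\mathbb C\setminus K$ onto $\Omega$. Since $[-1,0]\subset E$, the set $E$ is a countable union of nondegenerate closed intervals. In particular, it is weakly homogeneous.

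**Proposition 2.** *For this set, $\Omega\in W_{\rm ac}\setminus W_{\rm DCT}$.*

*Proof.* **The barrier.** We construct a continuous function $s$ such that, for some $c>0$,
$$s(w)\ge c|w|^{3/4},\qquad -\Delta s\ge\ell\quad\text{in }\mathbb C\setminus K, \tag{4}$$
where $\ell$ is length measure on $\mathbb R$. For odd $n$ let
$$p_n(w)=\frac1{|I_n|}\int_{I_n}\log|w-t|\,dt-\frac12\int_{n-1}^{n+1}\log|w-t|\,dt .$$
Both averages are centred at $n$, so Taylor's formula gives $|p_n(w)|\le C|w-n|^{-2}$ when $|w-n|\ge2$. For a given $w$ at most two indices remain, and for these $p_n(w)\ge-\sqrt{|n|}-1-\log3$.

Hence $p=\sum p_n$ converges locally uniformly, and $p(w)\ge-C(1+\sqrt{|w|})$. The intervals $[n-1,n+1]$ tile $\mathbb R$, so $\Delta p=-\pi\ell$ off $K$.

Next, let $h(x+iy)=\operatorname{Re}(1+|y|+ix)^{3/4}$. This function is harmonic off $\mathbb R$ and satisfies $h(w)\ge\cos(3\pi/8)|w|^{3/4}$. The jump of $\partial_yh$ across $\mathbb R$ gives
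$$\Delta h=\tfrac32\operatorname{Re}(1+ix)^{-1/4}\,\ell\le\tfrac32\,\ell .$$
So $s=p+h+C_0$ satisfies (4) for a large constant $C_0$.

**The Widom condition.** Every point of $E$ lies in a nondegenerate interval of $E$, so $\Omega$ is regular. A nonnegative superharmonic function dominates the Green potential of its Riesz measure. Hence (4) gives
$$\int_{\mathbb R\setminus E}G(x)\frac{dx}{x^2}=\int_{\mathbb R\setminus K}G(1/t)\,dt\le2\pi s(0)<\infty .$$

Each bounded gap $(a,b)$ of $E$ satisfies $0<b\le3a$ and $1/a-1/b\ge1$, so $b-a\ge b^2/3$. Also $G$ is concave on the gap, because $G(x)=\int\log|x-t|\,d\omega(t)+\text{const}$, where $\omega$ is the equilibrium measure. Therefore
$$\int_a^bG(x)\frac{dx}{x^2}\ge\frac{b-a}{2b^2}\max_{[a,b]}G\ge\frac16\max_{[a,b]}G .$$
Summing over the gaps shows that $\Omega$ is a Widom domain.

**DCT fails.** The function
$$F(z)=\cosh(z^{-1/2})-1=\frac1{2z}+\cdots$$
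is holomorphic in $\overline{\mathbb C}\setminus\{0\}$. By (4), for every $k$,
$$\log|F(1/w)|\le\sqrt{|w|}+\log2\le s(w)/k+C_k .$$
So $F\in N^+(\Omega)$ by the Lemma. Since $|\cosh\sqrt t|\le1$ for $t<0$,
$$\int_E|F|\,dx=\int_K|\cosh\sqrt t-1|\,\frac{dt}{t^2}\le C+C\sum_{n\ge1}\frac{e^{\sqrt{n+1}-\sqrt n}}{n^2}<\infty .$$
Thus $F\in E^1_0(\Omega)$. But $F_+=F_-$ a.e. and $A=-1/2$, so (1) fails.

**Absolute continuity.** Let $Q$ be $R$ or $-1/R$, and let $\xi(t)=\pi^{-1}\arg Q(t+i0)$. Then $0\le\xi\le1$, and $\xi=1/2$ a.e. on $E$. For fixed $x\in E$ and small $\delta>0$, the exponential Herglotz representation gives
$$\log|Q(x+iy)|=\int_0^\delta\big(\xi(x+t)-\xi(x-t)\big)\frac{t\,dt}{t^2+y^2}+O(1),\qquad y\downarrow0 .$$

At interior points of $E$ the integral vanishes, so $Q(x+iy)$ stays bounded. The singular part on $E$ is therefore carried by the countably many remaining points. At each of these, $\xi=1/2$ on one side, so $Q(x+iy)=O(y^{-1/2})$. This excludes a point mass. ∎

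## 5. Homogeneity implies DCT

**Proposition 3.** *If $E$ is homogeneous, then (1) holds for every $F\in E_0^1(\Omega)$.*

*Proof.* For real $x$ let $d(x)=\operatorname{dist}(x,E)$. Put $X=\{0<d<1\}$ and $Y=\{d\ge1\}$. It suffices to show that $F\in L^1(X)$. Indeed, (C) then applies in the upper and lower halves of a large disc. When the two identities are added, the integrals over $\mathbb R\setminus E$ cancel and (1) remains.

Take harmonic $s_k$ from the Lemma, and put
$$v=|F|e^{-G-s_k},\qquad f(x)=\limsup_{y\to0}v(x+iy).$$
The function $\log v$ is subharmonic and bounded above in $\mathbb C\setminus E$. So in both half-planes it is at most the Poisson integral of $\log f$. For $x\in X$, average this inequality over the disc $|z-x|<d(x)$. We get
$$\log f(x)\le\int_{\mathbb R}\kappa_x(t)\log f(t)\,dt,\qquad \kappa_x(t)=\frac1{d(x)}\,\kappa\Big(\frac{t-x}{d(x)}\Big),$$
where
$$\kappa(t)=\frac1{\pi^2}\iint_{\mathbb D}\frac{|\operatorname{Im}\zeta|}{|\zeta-t|^2}\,d{\rm Area}(\zeta)$$
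is a probability density comparable to $1/(1+t^2)$. Homogeneity at a point of $E$ nearest to $x$ gives $|E\cap(x-2d(x),x+2d(x))|\ge\eta\,d(x)$. Hence $\int_E\kappa_x\ge c$, where $c=c(\eta)>0$.

For $\lambda>1$, let $g=\lambda f$ on $E$ and $g=f$ elsewhere. By Jensen's inequality,
$$\lambda^cf(x)\le\exp\int\kappa_x\log g\le\Big(\int\kappa_x\sqrt g\Big)^2\le C\big(M\sqrt g\,\big)(x)^2,\qquad x\in X,$$
where $M$ is the Hardy–Littlewood maximal operator. Since $M$ is bounded on $L^2$, there is an absolute constant $C_1\ge1$ with
$$\lambda^c\int_Xf\le C_1\Big(\int_Xf+\lambda\int_Ef+\int_Yf\Big).$$

Choose $\lambda$ so that $\lambda^c=2C_1$. The integral $\int_Xf$ is finite, because $f$ and $X$ are bounded, so it can be absorbed on the left. Letting $k\to\infty$ and using Fatou's lemma, we obtain
$$\int_X|F|e^{-G}\le\lambda\int_E(|F_+|+|F_-|)+\int_Y|F|e^{-G}. \tag{5}$$
The last integrand is $O(x^{-2})$ at infinity, and $G$ is bounded on $X$. Hence $F\in L^1(X)$. ∎

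## 6. DCT implies absolute continuity

**Proposition 4.** $W_{\rm DCT}\subset W_{\rm ac}$.

Step 1 reproves a fact from [SY], and Step 2 is the argument used in [Y]. Step 3 is a variant of the gap-by-gap comparison of Poltoratski and Remling [PR].

*Proof.* **Step 1: $R\in N^+(\Omega)$.** For real $t$, the equation $R=t$ has no non-real solutions. It has at most one solution in each gap, including the gap through $\infty$, and these solutions are simple. Put
$$N(t)=\sum_{x\in\Omega:\,R(x)=t}G(x,i),$$
where $G(\cdot,i)$ is the Green function with pole $i$. Since $G(\cdot,i)\le CG$ on $[b_0,a_0]$, the Widom condition gives a summable majorant that does not depend on $t$. As $|t|\to\infty$ the solutions approach $E$, so each term tends to $0$ by regularity. Thus $N$ is bounded and $N(t)\to0$.

Let $g$ be the Green function of $\overline{\mathbb C}\setminus[-1,1]$ with pole at $\infty$, extended by $0$ to $[-1,1]$. Then $g(\zeta)\ge\log^+|\zeta|$, and the Riesz measure of $g$ is the arcsine distribution $\mu$. So $g(R/k)$ is subharmonic in $\Omega$, with Riesz measure $\int\sum_{R(x)=kt}\delta_x\,d\mu(t)$. Adding the Green potential of this measure gives a harmonic function $s_k\ge\log^+|R/k|$, with
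$$s_k(i)=g(R(i)/k)+\int N(kt)\,d\mu(t)\to0 .$$
By the Lemma, $R\in N^+(\Omega)$.

**Step 2: the measure of $R$.** Almost everywhere on $E$ we have $R_\pm=\pm i\pi\sigma'$, where $\sigma'$ is the density of the absolutely continuous part of $\sigma$. So $R\in E_0^1(\Omega)$, and (1) gives $\int_E\sigma'\,dx=1$. Thus every measure $\sigma$ in (2) is absolutely continuous.

**Step 3: the measure of $-1/R$.** Let $\tilde R$ and $\tilde\sigma$ be given by (2) with the reflected points $\tilde x_j=a_j+b_j-x_j$. Put
$$\rho_j(z)=\frac{(z-x_j)(z-\tilde x_j)}{(z-a_j)(z-b_j)}=1+\frac{(x_j-a_j)(b_j-x_j)}{(z-a_j)(z-b_j)},\qquad Q_n=-\frac{\rho_1\cdots\rho_n}{R}.$$
The function $Q_n$ is $\sqrt{(z-a_0)(z-b_0)}$ times one factor for each gap. That factor has boundary argument $\pm\pi/2$ on its gap and $0$ elsewhere. So $\arg Q_n$ is the Poisson integral of a function with values in $[0,\pi]$, and $Q_n$ is a Herglotz function. Let $\tau_n$ be its measure, so that $\tau_0$ is the measure of $-1/R$.

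Off $[a_n,b_n]$ we have $\tau_n=\rho_n\tau_{n-1}\ge\tau_{n-1}$. If $\rho_n\not\equiv1$, then $\tau_{n-1}$ has no atom at $a_n$ or $b_n$. Otherwise $Q_n$ would grow like $y^{-2}$ above that point, which is impossible for a Herglotz function. Hence $\tau_n\ge\tau_0|_E$ for all $n$.

Finally, $Q_n\to(a_0-z)(z-b_0)\tilde R$ locally uniformly in the upper half-plane. So the measures converge weakly, and
$$\tau_0|_E\le(a_0-x)(x-b_0)\,\tilde\sigma .$$
The right side is absolutely continuous by Step 2. ∎

Propositions 1–4 prove the Theorem.

## 7. Two complements

Neither remark is needed for the Theorem.

**Homogeneous sets are automatically Widom.** This known fact [JM] also follows from (5). Fill in all but the first $N$ gaps, and let $G_N$ be the resulting Green function. The proof of (5) uses homogeneity only at endpoints of gaps, so it applies with the same $\lambda$. Take for $F$ the Cauchy transform of the new equilibrium measure. Then $\int(|F_+|+|F_-|)=2\pi$ over the new set, and $|F|=|G_N'|\le1/d$ on the rest of $\mathbb R$. So (5) bounds
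$$\sum_{j\le N}\int_{a_j}^{b_j}|G_N'|e^{-G_N}\,dx=2\sum_{j\le N}\Big(1-\exp\big(-\max_{[a_j,b_j]}G_N\big)\Big)$$
uniformly in $N$. Since $G_N\uparrow G$, the Widom sum converges. Regularity follows from Wiener's criterion.

**The defect space.** It is remarked in [Y] that a single singular boundary point can produce an infinite-dimensional defect $H^2(\alpha)\ominus\check H^2(\alpha)$ between character-automorphic Hardy spaces. The set of Section 4 also has this property.

Let $B$ and $\theta$ be the multivalued Blaschke products that vanish at $\infty$ and at the critical points of $G$, respectively. By definition, $f\in H^2(\alpha)$ lies in $\check H^2(\alpha)$ if $\oint fg\,\theta^{-1}d\omega=0$ for all $g\in H^2(\alpha_\theta\alpha^{-1})$ with $g(\infty)=0$. Here $\alpha_\theta$ is the character of $\theta$. By [SY], $\int(x-z)^{-1}d\omega(x)=B\theta\Phi$ with $\Phi$ outer. Thus $d\omega=B\theta\Phi\,dz/(2\pi i)$ on the two-sided boundary. Let $\alpha$ be the character of $\Phi^{-1/2}$.

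Let $F_1\ne0$ be a finite linear combination of the functions $\cosh(tz^{-1/2})-1$, $0<t\le\frac12$. As in Section 4, $F_1\in N^+(\Omega)\cap L^2(E)$. For bounded real $\psi$ with $\int_E\psi=0$, let $F_2(z)=\int_E\psi(x)(x-z)^{-1}dx$. This function has $L^2$ boundary values and is $O(z^{-2})$ at $\infty$. It lies in $N^+(\Omega)$ because its imaginary part is bounded.

The pairing of $f=F_1\Phi^{-1/2}$ with $g=F_2\Phi^{-1/2}/B$ equals $\int_EF_1\psi\,dx$. This is nonzero for some $\psi$, since $F_1$ is not constant on $E$. So these functions $f$, together with $0$, form an infinite-dimensional subspace of $H^2(\alpha)$ that meets $\check H^2(\alpha)$ only in $0$.
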